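# A direct proof of scattering for the energy-critical wave equation with a cubic convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Zhang and Zheng proved global well-posedness and scattering in $\dot H^1\times L^2$ for $u_{tt}-\Delta u+(|x|^{-4}*u^2)u=0$, $d\ge5$, by concentration compactness. We give a short direct proof from one weighted energy inequality and a pigeonhole argument. It also bounds the scattering norm by $\exp(C(1+E)^C)$, where $E$ is the energy.

## 1. Introduction

Let $d\ge5$, $V(x)=|x|^{-4}$ and $\mathcal H=\dot H^1(\mathbb R^d)\times L^2(\mathbb R^d)$. We study real solutions of
$$
u_{tt}-\Delta u+N(u)=0,\qquad N(u)=(V*u^2)u, \tag{1}
$$
whose energy is
$$
E(u,u_t)=\int \tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac14(V*u^2)u^2\,dx .
$$

For $2\le q\le\infty$ define $p(q)$ by $\frac1q+\frac d{p(q)}=\frac d2-1$, and put $X_q(I)=L^q(I;L^{p(q)}(\mathbb R^d))$. Thus $p(2)=\frac{2d}{d-3}$ and $p(\infty)=2^*=\frac{2d}{d-2}$. For $q_0=\frac{2(d+1)}{d-2}$, the space $X_{q_0}=L^{q_0}_{t,x}$ is the usual scattering space. A *solution* on $I$ satisfies Duhamel's formula, has $(u,u_t)\in C(I;\mathcal H)$, and lies in $X_{q_0}$ on compact subintervals.

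**Theorem.** *Let $(u_0,u_1)\in\mathcal H$ have energy at most $E$. Then (1) has a unique global solution with these data. There are finite-energy free waves $v_\pm$ such that*
$$
\|(u,u_t)(t)-(v_\pm,\partial_tv_\pm)(t)\|_{\mathcal H}\to0\qquad(t\to\pm\infty).
$$
*Moreover, with $C$ depending only on $d$,*
$$
\|u\|_{X_q(\mathbb R)}\le\exp\big(C(1+E)^C\big),\qquad 2\le q\le\infty. \tag{2}
$$

### Previous results

Equations of this type were studied for less singular kernels by Menzala and Strauss [7]. The theorem, with an unspecified function of $E$ in place of the bound (2), is due to Miao, Zhang and Zheng [8]. Theirs is the only earlier proof I know.

Their proof follows Kenig–Merle [5] and Killip–Visan [6]. Stability theory and concentration compactness produce a minimal, almost periodic counterexample, which is reduced to one of three scenarios. For these reductions [8] refers to the literature on local equations. The scenarios are then excluded using a Morawetz estimate, lower bounds for the potential energy, and a causality argument that controls the spatial centre. The main obstacle is that energy in light cones is not monotone for (1).

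For the local quintic equation in three dimensions, Tao [12] proved a bound of the form (2), using finite speed of propagation and induction on energy.

### What is new

The proof below works directly with an arbitrary solution. It uses no profile decomposition, stability theory, minimal counterexample, induction on energy, frequency decomposition or nonlinear causality. Its only inputs are the Sobolev, Hardy, Hardy–Littlewood–Sobolev and linear Strichartz inequalities. To my knowledge the explicit bound (2) is also new for (1).

The main new estimate is Proposition 3: *around any spacetime point, only boundedly many lacunary annuli can contain a concentration of the $L^{2^*}_x$ norm.* A large Strichartz norm produces many concentrations (Lemma 4). Seen from a suitable point, these occupy many annuli (Lemma 5). This proves global existence and scattering together.

Several ideas are borrowed.

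- The multiplier is the sum of the energy and Morawetz [9] multipliers. The resulting inward energy, with weights depending on $t+|x|$, was used by Shen [11] for subcritical local equations.
- The favourable sign of the Hartree term in the Morawetz identity is known; see [3, 8].
- Controlling $L^{2^*}$ by the angular Morawetz terms is an idea of Nakanishi [10], also used in [8].
- Finding one concentration in each interval of fixed Strichartz norm goes back to Bourgain [1]; see also [12].

Everything we need from these ideas is proved below.

## 2. Standard preliminaries

The Hardy–Littlewood–Sobolev (HLS) inequality states that $\||x|^{-\gamma}*g\|_b\le C\|g\|_a$ when $1<a<b<\infty$ and $\frac1b=\frac1a+\frac\gamma d-1$. With Hölder's inequality it gives
$$
\|V*g^2\|_{d/2}\le C\|g\|_{2^*}^2,\qquad \|V*g^2\|_{d}\le C\|g\|_{p(2)}^2, \tag{3}
$$
$$
\|(|x|^{-3}*(g_1g_2))g_3\|_2\le C\prod_i\|g_i\|_{2^*}, \tag{4}
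$$
$$
\|(V*(g_1g_2))g_3\|_2\le C\prod_i\|g_i\|_{p(3)}. \tag{5}
$$

We use two Strichartz estimates [2, 4]. If $v_{tt}-\Delta v=F$ on an interval containing $t_0$, then for $2\le q\le\infty$,
$$
\|(v,v_t)\|_{L^\infty\mathcal H}+\|v\|_{X_q}\le C_0\big(\|(v,v_t)(t_0)\|_{\mathcal H}+\|F\|_{L^1L^2}\big). \tag{6}
$$
If the data vanish at $t_0$, then $\|v\|_{L^\sigma_{t,x}}\le C\|F\|_{L^{\sigma'}_{t,x}}$, where $\sigma=\frac{2(d+1)}{d-1}$.

**Existence and continuation.** By (5) and (6), contraction in $X_3$ solves (1) on any interval where the free evolution of the data is small in $X_3$. This gives a maximal solution, which lies locally in every $X_q$.

Suppose its $X_3$ norm is finite on the whole lifespan. Then $N(u)\in L^1L^2$. By Duhamel's formula, $U(-t)(u,u_t)(t)$ converges in $\mathcal H$ at both endpoints, where $U$ is the free wave group. At a finite endpoint we could restart the solution. Hence $u$ is global, and the convergence says that it scatters.

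**Uniqueness.** Let $u,v$ be solutions with the same data. On compact intervals both lie in $X_{d+1}$, by interpolation between $X_{q_0}$ and $X_\infty$. Also $u-v=\int(u_t-v_t)\,dt$ is bounded in $L^2\cap L^{2^*}$, so it lies in $L^\sigma_{t,x}$. The second Strichartz estimate, Hölder and HLS give
$$
\|u-v\|_{L^\sigma_{t,x}}\le C\big(\|u\|_{X_{d+1}}+\|v\|_{X_{d+1}}\big)^2\|u-v\|_{L^\sigma_{t,x}}.
$$
So $u=v$ on a short interval, and then throughout by iteration.

**Smooth approximation.** On a compact interval, approximate the data in $\mathcal H$, and $-N(u)$ in $L^1L^2$, by test functions. Solving the linear equation gives smooth functions $u^n$, compactly supported in $x$. By (6) and (5),
$$
(u^n,u^n_t)\to(u,u_t)\ \text{ in }C_t\mathcal H,\qquad u^n_{tt}-\Delta u^n+N(u^n)\to0\ \text{ in }L^1L^2. \tag{7}
$$
Multiplying the last expression by $u^n_t$ and integrating shows that $u$ conserves energy.

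**Reduction.** The energy controls the $X_\infty$ norm. By interpolation and the continuation criterion, the theorem follows once we prove
$$
\|u\|_{X_2(I)}\le\exp\big(C(1+E)^C\big) \tag{8}
$$
for every compact interval $I$ in the lifespan. Fix such an $I$.

**Convention.** From now on, $A\lesssim B$ means $A\le C(1+E)^CB$ with $C=C(d)$.

## 3. The inward energy

Write $r=|x|$, $\omega=\omega_x=x/|x|$, $\mu=\frac{(d-1)(d-3)}4$ and $W=V*u^2$. Define
$$
h=u_t+u_r+\frac{d-1}{2r}u,\qquad
\alpha=\alpha[u]=|\nabla u|^2-u_r^2+\mu\frac{u^2}{r^2},
$$
$$
e=\tfrac12h^2+\tfrac12\alpha+\tfrac14Wu^2 .
$$
All three terms of $e$ are nonnegative. Energy conservation and the Sobolev and Hardy inequalities give
$$
\|\nabla u(t)\|_2+\|u(t)\|_{2^*}+\int e(t)\,dx\lesssim1. \tag{9}
$$

We first show that $\alpha$ controls the $L^{2^*}$ norm.

**Lemma 1.** *If $\psi(x)$ is radial and Lipschitz, with $|\psi|+r|\psi_r|\lesssim1$, then*
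$$
\|\psi u(t)\|_{2^*}^3\lesssim\int\psi^2\alpha(t)\,dx .
$$

*Proof.* For $0\ne g\in C_c^\infty(\mathbb R^d\setminus\{0\})$ write $g(r\omega)=r^{-(d-2)/2}\tilde g(s,\omega)$, where $s=\log r$. On the cylinder $\mathbb R\times\mathbb S^{d-1}$ we have $\|\tilde g\|_{2^*}=\|g\|_{2^*}$ and
$$
a:=\int\tilde g_s^2\le\|\nabla g\|_2^2,\qquad
b:=\int|\nabla_\omega\tilde g|^2+\mu\tilde g^2=\int\alpha[g]\,dx .
$$
Apply the Sobolev embedding $H^1\subset L^{2^*}$ on the cylinder to $\tilde g(\lambda s,\omega)$. This gives $\|g\|_{2^*}^2\le C\lambda^{-2/d}(\lambda^2a+b)$. Taking $\lambda^2=b/a$, we get
$$
\|g\|_{2^*}\le C\|\nabla g\|_2^{1/d}\Big(\int\alpha[g]\,dx\Big)^{\frac{d-1}{2d}}.
$$
By density this holds on $\dot H^1$. Take $g=\psi u(t)$. Then $\alpha[g]=\psi^2\alpha$, and $\|\nabla g\|_2\lesssim1$ by Hardy's inequality. Since $\frac{d-1}{2d}\ge\frac13$, the lemma follows from (9). ∎

**Lemma 2.** *Let $[0,T]\subset I$. Let $f:[0,\infty)\to[0,1]$ be smooth with bounded derivative, and put $\phi=f(t+r)$. Then*
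$$
\int(\phi e)(T)\,dx+\int_0^T\!\!\int\phi\,\frac\alpha r\,dx\,dt\le\int(\phi e)(0)\,dx+\int_0^T\mathcal R_f(t)\,dt, \tag{10}
$$
*where, suppressing $t$ in the double integral,*
$$
\mathcal R_f=\int f'(t+r)\big(\alpha+\tfrac12Wu^2\big)dx
+\frac12\iint\big(\phi(y)-\phi(x)\big)V(x-y)\,(uh)(x)\,u(y)^2\,dx\,dy .
$$

*Proof.* First let $u$ be any smooth function, compactly supported in $x$, and set $G=u_{tt}-\Delta u+Wu$.

*The quadratic part.* The function $w=r^{(d-1)/2}u$ satisfies
$$
w_{tt}-w_{rr}+r^{-2}(\mu-\Delta_\omega)w=r^{(d-1)/2}(G-Wu).
$$
Multiply by $w_t+w_r=r^{(d-1)/2}h$ and integrate over the sphere. With
$$
H=r^{d-1}\!\int h^2\,d\omega,\qquad A=r^{d-1}\!\int\alpha\,d\omega=r^{-2}\!\int|\nabla_\omega w|^2+\mu w^2\,d\omega,
$$
the result is
$$
\tfrac12(\partial_t-\partial_r)H+\tfrac12(\partial_t+\partial_r)A+\frac Ar=r^{d-1}\!\int(G-Wu)h\,d\omega .
$$
Integrate against $\phi\,dr$. There is no boundary term at $r=0$, since $H,A=O(r^{d-3})$. As $\phi_t=\phi_r=f'$,
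$$
\frac d{dt}\int\frac\phi2(h^2+\alpha)\,dx+\int\phi\,\frac\alpha r\,dx=\int f'\alpha\,dx+\int\phi\,(G-Wu)h\,dx. \tag{11}
$$

*The quartic part.* Put $\rho=u^2$, so that $\rho_t+\operatorname{div}(\omega\rho)=2uh$. Let $V_\varepsilon=(\varepsilon+|x|^2)^{-2}$. Integration by parts gives, with kernels evaluated at $x-y$,
$$
\begin{aligned}
\frac d{dt}\,\frac14\iint\phi(x)V_\varepsilon\,\rho(x)\rho(y)
={}&\frac12\iint f'(t+|x|)V_\varepsilon\,\rho(x)\rho(y)\\
&+\frac12\iint\big(\phi(x)+\phi(y)\big)V_\varepsilon\,(uh)(x)\rho(y)\\
&+\frac14\iint\phi(x)\,(\omega_x-\omega_y)\cdot\nabla V_\varepsilon\;\rho(x)\rho(y).
\end{aligned}
$$
The last term is nonpositive, because $V_\varepsilon$ is radially decreasing and
$$
(\omega_x-\omega_y)\cdot(x-y)=(|x|+|y|)(1-\omega_x\cdot\omega_y)\ge0 .
$$
Drop it, integrate in time, and let $\varepsilon\to0$ by dominated convergence. Adding the time integral of (11) gives (10), with the extra term $\int_0^T\!\int\phi\,Gh$ on the right.

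*Passage to the limit.* Apply this to the functions $u^n$ in (7). The extra term tends to zero. Fatou's lemma, along a subsequence, handles the term containing $\alpha/r$. All other terms converge by Hardy's inequality, (3) and (4), since $|\phi(y)-\phi(x)|V(x-y)\le\|f'\|_\infty|x-y|^{-3}$. ∎

## 4. Few annuli contain a concentration

Give spacetime the norm $\|(t,x)\|=|t|+|x|$. For a closed set $\Omega\subset\mathbb R^{1+d}$ put
$$
m(\Omega)=\sup_{t\in I}\|\mathbf 1_\Omega(t,\cdot)\,u(t)\|_{2^*}.
$$

**Proposition 3.** *Let $z_0\in I\times\mathbb R^d$, and let $R_0,\dots,R_n>0$ satisfy $R_k\le R_{k-1}/2$. Then*
$$
\sum_{k=1}^n m\big(\{R_k\le\|z-z_0\|\le R_{k-1}\}\big)^9\lesssim1 .
$$

*Proof.* Translate $z_0$ to the origin. Negative times are handled by time reversal, so we may assume $I=[0,T]$.

Lemma 2 with $f=1$ gives the Morawetz estimate $\int_I\int\alpha/r\lesssim1$. Define
$$
\delta(R)=\frac1R\int_I\int_{r\le4R}\alpha\,dx\,dt .
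$$
Since $\sum_{k:\,4R_k\ge r}R_k^{-1}\le8/r$, we have
$$
\sum_{k=0}^n\delta(R_k)\lesssim1. \tag{12}
$$

*The error at one scale.* Fix a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $f_R=\chi(\cdot/R)$ and $B=\{|x|\le2R\}$. The weight $\phi=f_R(t+r)$ is supported in $B$ at each time, so
$$
|\phi(y)-\phi(x)|\,V(x-y)\le\frac CR\,\frac{\mathbf 1_B(x)+\mathbf 1_B(y)}{|x-y|^3}.
$$
Hence (3), (4) and (9), followed by Lemma 1 with $\psi=\chi(r/(2R))$, give
$$
|\mathcal R_{f_R}(t)|\lesssim\frac1R\Big(\int_B\alpha\,dx+\|u(t)\|_{L^{2^*}(B)}\Big)\lesssim\frac1R\Big(\int_{r\le4R}\alpha\,dx\Big)^{1/3}.
$$
Moreover $\mathcal R_{f_R}(t)=0$ for $t\ge2R$. By Hölder's inequality in time,
$$
\int_I|\mathcal R_{f_R}|\,dt\lesssim\delta(R)^{1/3}. \tag{13}
$$

*One annulus.* For $0<a<b$ take $f=f_b-f_{a/2}$. Then $0\le f\le1$, $f=1$ on $[a,b]$, and $f$ is supported in $[a/2,2b]$. Also $r|f'(t+r)|\le C$, so Lemma 1 applies to $\phi=f(t+r)$ at each time. Since $\phi^2\alpha\le2\phi e$,
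$$
m(\{a\le\|z\|\le b\})^3\lesssim\sup_{t\in I}\int\phi e\,dx
\lesssim\int_{a/2\le r\le2b}e(0)\,dx+\delta(a/2)^{1/3}+\delta(b)^{1/3}.
$$
The second step uses (10), (13) and the linearity of $\mathcal R_f$ in $f$. Cube this inequality, and use (9) and $\delta(a/2)\le2\delta(a)$:
$$
m(\{a\le\|z\|\le b\})^9\lesssim\int_{a/2\le r\le2b}e(0)\,dx+\delta(a)+\delta(b).
$$

Now sum over $(a,b)=(R_k,R_{k-1})$. Each $r$ lies in at most four of the intervals $[R_k/2,2R_{k-1}]$, so (9) and (12) finish the proof. ∎

## 5. Counting concentrations

Put $M=C_0(\sqrt{2E}+2)$, with $C_0$ from (6).

**Lemma 4.** *If $J\subset I$ is an interval with $\|u\|_{X_2(J)}=M$, then there are $t\in J$ and a closed cube $Q$ such that*
$$
\operatorname{diam}Q\le|J|,\qquad\|u(t)\|_{L^{2^*}(Q)}\gtrsim1 .
$$

*Proof.* By (6), $\|Wu\|_{L^1(J;L^2)}\ge2$. Let $W_\ell=(V\mathbf 1_{|x|\le\ell})*u^2$. Since $0\le W-W_\ell\le\ell^{-1}|x|^{-3}*u^2$, estimate (4) gives
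$$
\|(W-W_\ell)u\|_{L^1(J;L^2)}\lesssim|J|/\ell .
$$
Choose $\ell=K|J|$, with $1\le K\lesssim1$, so that the left side is at most $1$. By Hölder and (3),
$$
1\le\|W_\ell u\|_{L^1(J;L^2)}\le\int_J\|W_\ell\|_{d/2}^{1/2}\,\|W\|_d^{1/2}\,\|u\|_{p(2)}\,dt
\le CM^2\sup_{t\in J}\|W_\ell(t)\|_{d/2}^{1/2}.
$$
Thus $\|W_\ell(t)\|_{d/2}\gtrsim1$ at some $t\in J$.

Tile $\mathbb R^d$ by cubes $P$ of side $\ell$, and let $3P$ be the concentric triple of $P$. On $P$ we have $W_\ell\le V*(\mathbf 1_{3P}u^2)$. By (3) and (9),
$$
1\lesssim\|W_\ell(t)\|_{d/2}^{d/2}\lesssim\sum_P\|u(t)\|_{L^{2^*}(3P)}^d\lesssim\sup_P\|u(t)\|_{L^{2^*}(3P)}^{\,d-2^*}.
$$
Since $d>2^*$, some $P$ has $\|u(t)\|_{L^{2^*}(3P)}\gtrsim1$. Cut $3P$ into $O(K^d)$ cubes of diameter at most $|J|$, and take the one on which the norm is largest. ∎

The last lemma is purely geometric.

**Lemma 5.** *There is $D=D(d)$ with the following property. Let $J_1,\dots,J_L$ be consecutive compact intervals of positive length. Let $S_j=\{t_j\}\times Q_j$, where $t_j\in J_j$ and $Q_j$ is a closed cube of diameter at most $|J_j|$.*

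*If $L\ge4D^{2n}$, then there are $z_0\in\bigcup S_j$ and radii $R_0,\dots,R_n>0$, with $R_k\le R_{k-1}/2$, such that each annulus $\{R_k\le\|z-z_0\|\le R_{k-1}\}$ contains one of the $S_j$.*

*Proof.* For a subfamily $\mathcal F$ of the $S_j$, let $\operatorname{rad}\mathcal F$ be the least radius of a closed spacetime ball meeting every member. Suppose $\#\mathcal F\ge4$, and discard the first and last members. For each remaining $S_j$, the interval $J_j$ lies between the times of the two discarded members. Hence
$$
\operatorname{diam}S_j\le|J_j|\le2\operatorname{rad}\mathcal F .
$$
In particular $\operatorname{rad}\mathcal F>0$.

Choose $D$ so that any ball can be covered by $D/2$ balls of one fifth its radius, and cover a minimal ball for $\mathcal F$ in this way. One of the small balls meets at least $2(\#\mathcal F-2)/D\ge\#\mathcal F/D$ of the remaining members. These form a family $\mathcal F'$ with
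$$
\operatorname{rad}\mathcal F'\le\tfrac15\operatorname{rad}\mathcal F,\qquad
\operatorname{diam}\bigcup\mathcal F'\le\big(2+\tfrac25+2\big)\operatorname{rad}\mathcal F\le5\operatorname{rad}\mathcal F .
$$

Starting from the whole family, iterate to get $\mathcal F_0\supset\dots\supset\mathcal F_{2n}$, each with at least four members. Pick $z_0\in\bigcup\mathcal F_{2n}$ and put $R_k=\operatorname{rad}\mathcal F_{2k}$.

Let $1\le k\le n$. By minimality of $R_k$, some $S\in\mathcal F_{2k}$ has distance at least $R_k$ from $z_0$. Both $S$ and $z_0$ lie in $\bigcup\mathcal F_{2k}$, whose diameter is at most $5\operatorname{rad}\mathcal F_{2k-1}\le R_{k-1}$. So $S$ lies in the $k$-th annulus. ∎

**Proof of the Theorem.** Divide $I$ into consecutive intervals $J_1,\dots,J_L$ with $\|u\|_{X_2(J_j)}=M$, and at most one further interval with smaller norm. Lemma 4 gives sets $S_j=\{t_j\}\times Q_j$ as in Lemma 5, with $m(S_j)\gtrsim1$.

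If $L\ge4D^{2n}$, Lemma 5 gives $n$ annuli, on each of which $m\gtrsim1$. Proposition 3 then forces $n\lesssim1$. Therefore $L\le\exp(C(1+E)^C)$. Since $\|u\|_{X_2(I)}^2\le(L+1)M^2$, this proves (8), and hence the theorem. ∎

**Remark.** The proof does not use the scaling symmetry of (1). It applies to every radial nonincreasing kernel with $0\le V(x)\le|x|^{-4}$. The only change is in Lemma 2, where one takes $V_\varepsilon$ to be the convolution of $V$ with a radial nonincreasing mollifier.
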